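\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\cM{{\mathcal M}}
\def\ve{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\q{\quad}

\begin{document}

\begin{center}
\LARGE\textbf{Global solutions for the Smoluchowski coagulation-diffusion equation at the critical growth rate}

\vspace{0.2in}
\small Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Global existence, uniqueness and mass conservation are proved for measure solutions of the coagulation-diffusion equation in $\R^d$, for every $d$, when large particles of masses $m,m'$ and diffusivities $a,a'$ coagulate at a rate at most a multiple of $(m+m')(a+a')$.
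The diffusivity may decay like a power for large particles and may be unbounded for small ones.
When it is bounded above and below, the result covers all kernels of at most linear growth.
The growth condition is shown to be sharp for $d\ge2$: gelation can occur if $a+a'$ is replaced by $(a+a')^\theta$, for any $\theta<1$.
In every dimension, and for every $b>0$, the diffusivity $m^{-b}$ causes gelation for some kernel bounded by $m+m'$.
\end{abstract}

\section{Introduction}\label{I}
Consider a cloud of particles in $\R^d$ which diffuse and merge in pairs.
If the cloud is spatially homogeneous, and particles of masses $m$ and $m'$ merge at a rate bounded by a multiple of $m+m'$, then no mass escapes to infinite size in finite time.
An inhomogeneous cloud has a further way to lose mass.
Heavy particles tend to move slowly, so mass accumulates where they capture it, and this speeds up coagulation.
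Our aim is to find how large the coagulation rate can be before this feedback leads to a loss of mass, known as gelation.
We show that the equation is globally well posed for rates bounded by a multiple of $(m+m')(a+a')$, where $a$ and $a'$ are the two diffusivities.
This improves the growth condition in the global part of the main theorem of Norris \cite{N}, and reaches the endpoint excluded by Hammond and Rezakhanlou \cite{HR}.
We also show by an example that, for $d\ge2$, the exponent of $a+a'$ cannot be lowered.

The framework and assumptions occupy the remainder of this section.
Section \ref{SOL} defines solutions and their approximations, and gives an inequality for comparing them.
Section \ref{POT} constructs a potential which controls the encounters of two particles.
Earlier work is reviewed in Section \ref{RW}.
The main result is Theorem \ref{T1}.
The example of gelation is Theorem \ref{T2}, and Proposition \ref{D1} shows that the critical exponent in one dimension is $1/2$.
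Section \ref{BC} treats a physical model.

We use the framework of \cite{N}.
Particle types form a standard measurable space $E$, which carries measurable functions $m,a:E\to(0,\infty)$, the {\em mass} and the {\em diffusivity}.
Coagulation is specified by a finite kernel $K(y,y',dz)$, symmetric in $y,y'$ and concentrated on $\{z:m(z)=m(y)+m(y')\}$.
We write $K(y,y')$ for $K(y,y',E)$, we write $m,m'$ for $m(y),m(y')$, and we abbreviate other functions on $E$ similarly.
A function $f$ is {\em subadditive} if $f(z)\le f(y)+f(y')$ for $K(y,y',\cdot)$-almost all $z$.
This holds whenever $f\ge0$ and $f/m$ is a non-increasing function of $m$.

Let $\cM$ be the set of finite measures on $\R^d\times E$ of the form $\mu(x,dy)dx$.
Set $\<f,\mu\>(x)=\int_Ef(x,y)\mu(x,dy)$ and $(f,\mu)=\int_{\R^d}\<f,\mu\>dx$.
Define
$$
K^+(\mu)(x,dz)=\frac12\int_{E\times E}K(y,y',dz)\mu(x,dy)\mu(x,dy'),\q K^-(\mu)=c[\mu]\mu,
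$$
where $c[\mu](x,y)=\int_EK(y,y')\mu(x,dy')$.
The coagulation-diffusion equation is
\begin{equation}\label{CD}
\dot\mu_t=\tfrac12a\Delta\mu_t+K^+(\mu_t)-K^-(\mu_t).
\end{equation}
Put $p_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$, and let $P_t$ act on measures by convolving the position of a particle of type $y$ with $p_{a(y)t}$.

We assume that there are constants $b\ge0$ and $\Lambda\ge1$, and a non-increasing function $\bar a:(0,\infty)\to(0,\infty)$ with $m^b\bar a(m)$ non-decreasing, such that
\begin{equation}\label{A1}
\Lambda^{-1}\bar a(m(y))\le a(y)\le\Lambda\bar a(m(y)),\q y\in E.
\end{equation}
This allows any $a$ comparable to $m^{-b}$, and any $a$ which is bounded above and below.
Exact monotonicity is required only for very small particles: for some $m_*\in(0,1]$,
\begin{equation}\label{A2}
a(z)\le a(y)\q\text{for $K(y,y',\cdot)$-almost all $z$, whenever $m+m'\le m_*$.}
\end{equation}
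This is no restriction if masses are bounded away from $0$.
The growth condition is that, for some $\kappa<\infty$ and $q\ge0$,
\begin{equation}\label{A3}
K(y,y')\le\kappa(a+a')(v+v'),\q\text{where }v=m+m^{-q}.
\end{equation}
Set $w=m+m^{-q-b}$.
Then $v$ and $w$ are subadditive, $v,w\ge1$, and $v,w\le2m$ for $m\ge1$.
Also $v\le2w$ and $av\le Cw$, so \eqref{A3} implies
\begin{equation}\label{KW}
K(y,y')\le Cww'.
\end{equation}
The initial measure will satisfy, for some measure $\mu_0^*$ on $E$,
\begin{equation}\label{M0}
(w,\mu_0)<\infty,\q\mu_0\le dx\otimes\mu_0^*,\q\int_E(1+a^{d/2})w^2d\mu_0^*<\infty.
\end{equation}
For large particles, the last condition asks for a second moment of the mass.
Unless stated otherwise, a constant $C$ may depend on $d$, on the data in \eqref{A1}--\eqref{M0} and on a time horizon $T$, but never on the truncation parameter $n$ introduced below.
Further dependence is shown by a subscript.

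\section{Solutions and their approximations}\label{SOL}
In this section we use \eqref{A3} only through \eqref{KW}.
A measurable family $(\mu_t)_{t<T}$ in $\cM$ is a {\em solution} to \eqref{CD} if $(w,\mu_0)<\infty$ and, for all $t<T$ and $R<\infty$,
\begin{equation}\label{WCD}
\mu_t+\int_0^tP_{t-s}K^-(\mu_s)ds=P_t\mu_0+\int_0^tP_{t-s}K^+(\mu_s)ds
\end{equation}
and
\begin{equation}\label{W}
\int_0^t(m1_{m\le R},K^+(\mu_s))ds<\infty.
\end{equation}
Under the hypotheses of \cite{N}, every solution in the sense of that paper satisfies \eqref{W}, by \cite[Proposition 2.1]{N}.
A solution is {\em conservative} if $(m,\mu_t)$ is constant.

\begin{proposition}\label{P1}
For any solution, $(m,\mu_t)$ is non-increasing and, for all $t<T$ and $R<\infty$,
$$
\int_0^t(w1_{m\le R},K^\pm(\mu_s))ds<\infty.
$$
\end{proposition}
\begin{proof}
Let $f$ be a subadditive function on $E$ with $0\le f\le Cm1_{m\le R}$.
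By \eqref{W}, we can integrate $f$ against \eqref{WCD} with all terms finite, which gives
$$
(f,\mu_t)+\frac12\int_0^t\!\!\int\{f(y)+f(y')-f(z)\}K(y,y',dz)\mu_s(x,dy)\mu_s(x,dy')dxds=(f,\mu_0).
$$
The choice $f=m1_{m\le R}$, with $R\to\infty$, proves the first claim.
Next set $u=m^{-q-b}$, take $f=1_{m\le j}\min(jm,u)$ and let $j\to\infty$, using Fatou's lemma.
Since $u(z)\le\frac12(u(y)+u(y'))$, we obtain $\int_0^t(u,K^\pm(\mu_s))ds\le2(u,\mu_0)$.
The second claim follows, as $w=m+u$.
\end{proof}

Set $E_n=\{1/n\le m\le n\}$ and $K_n(y,y',dz)=1_{y,y'\in E_n}K(y,y',dz)$.
Let $(\mu^n_t)$ be the solution for the kernel $K_n$ starting from $1_{E_n}\mu_0$.
It lives on $\{1/n\le m\le2n\}$, where $K_n$, $a$ and $1/a$ are bounded.
So it can be constructed for a short time by Picard iteration in the norm $(1,|\mu|)+\|\<1,|\mu|\>\|_\infty$, and it is non-negative by the Feynman--Kac formula; compare \cite[Lemma 6.2]{N}.
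It conserves mass, and it continues as long as $\|\<1,\mu^n_t\>\|_\infty$ stays bounded.

\begin{proposition}\label{P2}
Assume \eqref{M0}.
Then $(\mu^n_t)$ exists for all time and, for all $M$ and $T$,
$$
\|\<w^21_{m\le M},\mu^n_t\>\|_\infty\le C_M,\q t\le T.
$$
\end{proposition}
\begin{proof}
We begin with the Gaussian argument of \cite{HR,N}.
The quantity $a^{d/2}p_{as}(x-x')$ is increasing in $a$.
Set $\phi=m^{-2(q+b)}1_{m\le m_*}$.
By \eqref{A2}, the function $\phi a^{d/2}p_{as}(x-x')$ is subadditive, so \eqref{WCD} gives
$$
\<\phi a^{d/2},\mu^n_t\>\le\<\phi a^{d/2},P_t\mu_0\>\le\int_E\phi a^{d/2}d\mu_0^*.
$$
Since $a$ is bounded below on $\{m\le m_*\}$, this proves the bound for $M=m_*$.

Now let $M\ge m_*$ and set $l_M(t)=\|\<w1_{m\le M},\mu^n_t\>\|_\infty$.
On $\{M<m\le2M\}$, the function $w$ is bounded and $p_{as}\le C_Mp_{\Lambda\bar a(M)s}$.
A particle formed in this range has a parent of mass at most $M$.
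Dropping the loss term in \eqref{WCD} and using \eqref{KW}, we find
$$
l_{2M}(t)\le l_M(t)+C_M+C_M\int_0^tl_M(s)l_{2M}(s)ds.
$$
The bound follows for all $M$ by Gronwall's lemma and induction.
The case $M=2n$ gives global existence.
\end{proof}

The process $\bar\mu^n_t=1_{E_n}\mu^n_t$ satisfies \eqref{WCD} with $K^+(\bar\mu^n_s)$ replaced by $K^+(\bar\mu^n_s)-\gamma^n_s$, where $\gamma^n_s=1_{m>n}K^+(\bar\mu^n_s)$.
We call $\gamma^n$ its {\em defect}.
A solution has defect zero.

\begin{proposition}\label{P3}
Let each of $(\mu_t)_{t\le T}$ and $(\nu_t)_{t\le T}$ be either a solution or one of the processes $\bar\mu^n$.
Write $\gamma,\gamma'$ for their defects and set $\eta=\mu-\nu$.
Let
$$
f_t(x,y)=e^{-\lambda t}(w(y)+v(y)V(t,x)),
$$
where $V$ is non-negative and continuous, and $V$, $\partial_tV$, $\Delta V$ are bounded.
Suppose that $(\partial_t+\frac12a\Delta)f\le-\varphi\le0$.
Then $\int_0^T(\varphi_s,|\eta_s|)ds<\infty$ and
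\begin{align}\label{CMP}
(f_t,|\eta_t|)+\int_0^t(\varphi_s,|\eta_s|)ds&\le(f_0,|\eta_0|)+\int_0^t(f_s,\gamma_s+\gamma'_s)ds\\
&\q+2\int_0^t\!\!\int f_s(x,y')K(y,y')\mu_s(x,dy')|\eta_s|(dx,dy)ds.\notag
\end{align}
\end{proposition}
\begin{proof}
Set $\pi=\mu\wedge\nu$, so that $\mu=\pi+\eta^+$ and $\nu=\pi+\eta^-$.
Define $c=c[\pi]+c[\eta^+]$ on the positive part of a Hahn decomposition for $\eta$, and $c=c[\pi]+c[\eta^-]$ on the negative part.
Then
$$
\dot\eta=\tfrac12a\Delta\eta-c\eta+\beta,\q\beta=K^+(\mu)-K^+(\nu)-c[\eta]\pi-\gamma+\gamma'
$$
in the mild sense.
By Proposition \ref{P1}, the function $f^R=1_{m\le R}f$ is integrable in space, type and time against $c|\eta|$, $|\beta|$ and all the measures in the next paragraph.
Restrict for the moment to types with $\ve\le m\le R$.
Let $\hat\eta$ solve the linear equation with bounded killing rate $c\wedge i$, initial value $|\eta_0|$ and source $|\beta|+(c-i)^+|\eta|$.
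The Feynman--Kac formula shows that $|\eta|\le\hat\eta$.
Test the equation for $\hat\eta$ against $f$, after mollifying $V$, and then replace $\hat\eta$ by $|\eta|$.
On letting $i\to\infty$ and $\ve\to0$, we obtain
$$
(f^R_t,|\eta_t|)+\int_0^t(1_{m\le R}\varphi+cf^R,|\eta|)ds\le(f_0,|\eta_0|)+\int_0^t(f^R,|\beta|)ds.
$$

Write $K^+(\cdot,\cdot)$ for the symmetric bilinear form of $K^+$.
We have
\begin{align*}
c|\eta|&=c[\pi]|\eta|+K^-(\eta^+)+K^-(\eta^-),\\
|\beta|&\le2K^+(\pi,|\eta|)+K^+(\eta^+)+K^+(\eta^-)+c[|\eta|]\pi+\gamma+\gamma'.
\end{align*}
As $f^R$ is subadditive, the terms quadratic in $\eta^\pm$ make a non-positive contribution to $(f^R,|\beta|-c|\eta|)$.
The mixed terms contribute the integral of $f^R(z)-f^R(y)+f^R(y')\le2f(y')$ against $K(y,y',dz)\pi(x,dy')|\eta|(dx,dy)$.
Let $R\to\infty$ to obtain \eqref{CMP}.
Finally, \eqref{CMP} applied to the pairs $(0,\mu)$ and $(0,\nu)$ shows that $\int_0^T(\varphi_s,\mu_s+\nu_s)ds<\infty$.
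\end{proof}

\section{Potentials for pairs of particles}\label{POT}
To treat all dimensions at once, we add three coordinates and integrate them out.
Set $D=d+3$, write $X=(x,z)\in\R^d\times\R^3$, and put $g(X)=|X|^{2-D}$ and $\omega(z)=\exp(-\sqrt{1+|z|^2})$.
Note that $|\Delta\omega|\le C\omega$.
Define
$$
G(x)=c\int_{\R^3}g(x,z)\omega(z)dz.
$$
Then $G$ is even, integrable, continuous away from $0$, and bounded below on compact sets.
For a suitable choice of $c$, and some $\lambda_0<\infty$, we have in the sense of distributions
\begin{equation}\label{G}
|\tfrac12\Delta G+\delta|\le\lambda_0G.
\end{equation}
Hence $\partial_s(e^{-\lambda_0s}p_s*G)\le-e^{-\lambda_0s}p_s$.
Since $p_u\ge2^{-d/2}p_s$ for $u\in[s,2s]$, it follows that
\begin{equation}\label{PG}
p_s*G\le e^{\lambda_0s}G,\q p_s\le Ce^{2\lambda_0s}s^{-1}G.
\end{equation}

The next result will bound the encounters of two particles, with the singular weight $G$ at the place of encounter.
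It needs only a one-sided bound on the ratio of their diffusivities.

\begin{proposition}\label{PSI}
For each $N\ge1$, there is an integrable function $\Psi\ge0$ on $\R^d\times\R^d$ such that, whenever $0\le A'\le NA$, we have in the sense of distributions
\begin{equation}\label{PS1}
\tfrac12(A\Delta_x+A'\Delta_{x'})\Psi\le(A+A')\{C_N\Psi-G(x)\delta(x-x')\},
\end{equation}
and such that, for all bounded measurable $\varrho\ge0$,
\begin{equation}\label{PS2}
\int_{\R^d}\{\Psi(x,x')+\Psi(x',x)\}\varrho(x')dx'\le C_NG(x)\|G*\varrho\|_\infty.
\end{equation}
\end{proposition}
\begin{proof}
We work first on $\R^D\times\R^D$, with $Z=X-X'$ and with the two operators $L=\Delta_X$ and $L=\Delta_X+N\Delta_{X'}$.
Choose a smooth function $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$, and set
$$
\Phi_0=\chi(|Z|/|X|)\,g(X)g(Z)\left(1+\sqrt{|Z|/|X|}\right).
$$
For $|X|=1$ and small $Z$, both $\Delta_X\Phi_0$ and $\Delta_{X'}\Phi_0$ have the form
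$$
-c_Dg(X)\delta(Z)-\tfrac12(D-\tfrac52)|Z|^{1/2-D}+O(|Z|^{1-D}),
$$
with $c_D>0$, and the second term dominates the third.
Since $\Phi_0$ is homogeneous of degree $4-2D$, we have on $\{X\ne0\}$, for both operators,
$$
L\Phi_0\le-c_Dg(X)\delta(Z)+C_N|X|^{2-2D}1_{|Z|\le|X|/2}.
$$
To absorb the last term, put $\xi=\log(|X|/|X'|)$ and $R=Ne^{2\xi}$, and define
$$
\Phi_1=g(X)g(X')\int_{-\infty}^\xi\psi(u)du,\q\psi(\xi)=e^{(D-5/2)\xi}(1+R)^{2-D}.
$$
The function $\psi$ is integrable on $\R$, and $\psi'/\psi=-\frac12+(D-2)(1-R)/(1+R)$.
For $X,X'\ne0$,
$$
\Delta_X\Phi_1=\frac{g(X)g(X')}{|X|^2}\{\psi'-(D-2)\psi\},\q
N\Delta_{X'}\Phi_1=\frac{g(X)g(X')}{|X|^2}R\{\psi'+(D-2)\psi\}.
$$
So $L\Phi_1\le-\frac12g(X)g(X')|X|^{-2}\psi$ for both operators.
On $\{|Z|\le|X|/2\}$, the norms $|X|$ and $|X'|$ are comparable and $\psi$ is bounded below.
Hence, for large $C_N$, the function $\Phi=\Phi_0+C_N\Phi_1$ satisfies
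\begin{equation}\label{LP}
L\Phi\le-c_Dg(X)\delta(Z)
\end{equation}
on $\{X,X'\ne0\}$.
A non-negative superharmonic function extends superharmonically across a closed polar set \cite[Section 5.2]{AG}.
We apply this for each fixed $X'\ne0$ when $L=\Delta_X$, and in $\R^{2D}$, after rescaling $X'$, for the other operator.
Thus \eqref{LP} holds everywhere.
By taking a non-negative combination of the two operators, we get
$$
(A\Delta_X+A'\Delta_{X'})\Phi\le-c_D(1+N)^{-1}(A+A')g(X)\delta(Z).
$$
We also have $\Phi\le C_N\{g(X)g(X')+(g(X)\wedge g(X'))g(Z)\}$.

Let $\Psi(x,x')$ be a large multiple of $\iint\Phi(X,X')\omega(z)\omega(z')dzdz'$.
Integration by parts in $z$ and $z'$ gives \eqref{PS1}.
Here we use $\int g\omega^2dz\ge c\int g\omega dz$, which holds for some $c>0$ by Chebyshev's integral inequality, as $g$ and $\omega$ both decrease in $|z|$.
By rearrangement, $\int g(x,z-z')\omega(z')dz'$ is largest at $z=0$.
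Therefore
$$
\Psi(x,x')\le C_N\{G(x)G(x')+(G(x)\wedge G(x'))G(x-x')\},
$$
which gives integrability and \eqref{PS2}.
\end{proof}

\section{Related work}\label{RW}
In the spatially homogeneous discrete case, Ball and Carr \cite{BC} proved mass conservation for $K(i,j)\le C(i+j)$.
With diffusion, in a bounded domain, Lauren\c{c}ot and Mischler \cite{LM} constructed global solutions when $K(i,j)/j\to0$ for each $i$.
Ca\~nizo, Desvillettes and Fellner used duality estimates to exclude gelation for many sublinear kernels, for diffusivities bounded above and below \cite{CDF}, and for decaying diffusivities under a condition linking $K$ and $a$ \cite{CDF2}.
Breden, Desvillettes and Fellner \cite{BDF} obtained smooth solutions for strictly sublinear kernels when $a$ has a positive limit, and recorded as a conjecture the absence of gelation for $K(i,j)=i+j$.
Recently, Bouton \cite{B} proved existence, uniqueness, smoothness and mass conservation for $K(i,j)\le C(i+j)$, provided that $d\le2$ and that $a$ is bounded above and below.
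His result is for bounded domains and includes fragmentation, neither of which is treated here.
For pure coagulation in $\R^d$, Theorem \ref{T1} removes the restriction on the dimension, and so proves the whole-space form of the conjecture for such diffusivities.

Norris \cite[Theorem 6.1]{N} proved local existence and uniqueness for measure solutions when $a$ decreases on coagulation and $K$ is bounded by a product of weights $a^{d/2}\phi(m)$, with $\phi$ sublinear.
His criterion for global existence, when $a=m^{-b}$, forces $K(y,y')=O(m^{1-bd/2})$ for large $m$, both for $y'=y$ and for fixed $y'$.
Condition \eqref{A3} allows $m^{1-b}$ in the first case and $m$ in the second.
Hammond and Rezakhanlou \cite{HR} proved moment bounds, uniqueness and mass conservation in $\R^d$, for non-increasing diffusivities with polynomial bounds, under the condition
$$
\frac{K(i,j)}{(i+j)(a(i)+a(j))}\to0\q\text{as }i+j\to\infty.
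$$
Rezakhanlou \cite{R1,R2} extended this to continuous masses and relaxed the monotonicity.
We require only that this ratio be bounded.
Our hypotheses do not contain all those of \cite{HR,N}: both papers allow decreasing diffusivities too irregular for \eqref{A1}, and \cite{N} can need fewer initial moments.

Several of our tools have earlier sources.
The use of the Newtonian potential of the mass, and of a Green function in the distance between two particles, comes from \cite{HR}.
The non-linear Markov process of a tagged particle appears in \cite{N}.
Proposition \ref{P3} is a spatial form of the weighted $L^1$ estimate of \cite{BC}, and the passage from a small potential to higher moments is in the spirit of Khas'minskii's lemma \cite{Kh}.
The new ingredients are Proposition \ref{PSI} and inequality \eqref{ESC} below, which together remove the need for a small constant, and the construction in Section \ref{GEL}.

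\section{Existence and uniqueness}\label{EU}

\begin{theorem}\label{T1}
Let $d\ge1$.
Assume that $a$ and $K$ satisfy \eqref{A1}, \eqref{A2} and \eqref{A3}, and that $\mu_0\in\cM$ satisfies \eqref{M0}.
Then there is a solution $(\mu_t)_{t\ge0}$ to \eqref{CD} starting from $\mu_0$ such that, for all $T<\infty$,
\begin{itemize}
\item[{\rm(i)}] any solution $(\nu_t)_{t\le T}$ satisfies $(w,|\mu_t-\nu_t|)\le C(w,|\mu_0-\nu_0|)$ for all $t\le T$, so there is no other solution starting from $\mu_0$,
\item[{\rm(ii)}] $(\mu_t)_{t\ge0}$ is conservative,
\item[{\rm(iii)}] $\sup_{t\le T}\|G*\<m^2,\mu_t\>\|_\infty<\infty$.
\end{itemize}
Moreover,
\begin{itemize}
\item[{\rm(iv)}] if $\int_Em^kd\mu_0^*<\infty$ for all $k\ge2$, then $\sup_{t\le T}\|\<m^k,\mu_t\>\|_\infty<\infty$ for all $k\ge2$.
\end{itemize}
\end{theorem}

The theorem will be deduced from two lemmas about the approximations $\mu^n$, which are proved afterwards.
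We mostly suppress $n$ in the notation.
For $M\ge1$, define the density of mass above $M$ and the flux through $M$ by
$$
\rho_M(t)=\<m1_{m>M},\mu^n_t\>,\q F_M(t,x)=\int1_{m\le M<m+m'}\,mK_n(y,y')\mu^n_t(x,dy)\mu^n_t(x,dy').
$$
Then, weakly,
\begin{equation}\label{RHO}
\partial_t\rho_M=\tfrac12\Delta\<am1_{m>M},\mu^n_t\>+F_M.
\end{equation}
On $\{m>1\}$ we have $a\le a_*=\Lambda\bar a(1)$.
Set $\lambda=\lambda_0a_*$ and
$$
U_M(t)=\left\|G*\left(\rho_M(0)+\int_0^te^{-\lambda s}F_M(s)ds\right)\right\|_\infty,\q\rho^*(R)=\int_Em1_{m>R}d\mu_0^*.
$$

The {\em tagged particle} is the Markov process $(X_t,Y_t)$ in which $X$ is a Brownian motion with diffusivity $A_t=a(Y_t)$, and $Y$ jumps into $dz$, by meeting a partner in $dy'$, at rate $K_n(Y_t,y',dz)\mu^n_t(X_t,dy')$.
We fix a jointly measurable version of $\mu^n_t(x,\cdot)$ which satisfies the bounds of Proposition \ref{P2} everywhere, so the jump rate is bounded for each $n$.
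Unless a starting point is specified, $(X_0,Y_0)$ is given the finite measure $m\mu^n_0$ as its law.
Then $(X_t,Y_t)$ has law $m\mu^n_t$, because both solve the same linear forward equation.

\begin{lemma}\label{L1}
The function $U_M(t)$ is non-increasing in $M\ge1$ and non-decreasing in $t$.
For $t\le T$, we have $\|G*\rho_M(t)\|_\infty\le CU_M(t)\le C$ and $\|G*F_M(t)\|_\infty\le C_M$.
\end{lemma}

\begin{lemma}\label{L2}
There are constants $c>0$ and $L,C_0<\infty$ such that, for all $n$, all $t\le T$, $M\ge1$ and $R\ge2M$,
\begin{align}
U_{LR}(t)&\le(1-c)U_M(t)+C_M\int_0^tU_{R/2}(s)ds+C\rho^*(R),\label{ESC}\\
U_{2R}(t)&\le C_0U_M(t)U_{R/2}(t)+C_M\int_0^tU_{R/2}(s)ds+C\rho^*(R).\label{DBL}
\end{align}
\end{lemma}

Inequality \eqref{DBL} is useful only once $U_M$ is small.
Inequality \eqref{ESC} needs no smallness.
It says that a fixed fraction of the potential is lost as mass passes to larger sizes.

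\begin{proof}[Proof of Theorem \ref{T1}]
Set $\bar U_M(t)=\sup_nU_M(t)$ and $u(t)=\lim_{M\to\infty}\bar U_M(t)$.
Then $u$ is bounded on $[0,T]$ and non-decreasing, with $u(0)=0$.
We show first that $u=0$.
Take the supremum over $n$ in Lemma \ref{L2} and let $R\to\infty$ to obtain
\begin{equation}\label{UU}
u(t)\le\min\{1-c,\,C_0u(t)\}\,\bar U_M(t)+C_M\int_0^tu(s)ds.
\end{equation}
If $C_0u(t)<1$, then $C_0\bar U_M(t)<1$ for some $M$, and Gronwall's lemma gives $u(t)=0$.
Suppose that $t_*=\sup\{t\le T:u(t)=0\}$ is less than $T$.
For $t_*<t<t'\le T$, by \eqref{UU},
$$
u(t)\le(1-c)\bar U_M(t')+C_M\int_{t_*}^tu(s)ds.
$$
Let $t\downarrow t_*$, then $M\to\infty$, then $t'\downarrow t_*$.
This gives $u(t_*+)\le(1-c)u(t_*+)$, so $u(t_*+)=0$.
Then $C_0u(t)<1$, and hence $u(t)=0$, for some $t>t_*$, a contradiction.
As $T$ is arbitrary, $u$ vanishes identically.

Now suppose that $k\ge2$ and $\int m^kd\mu_0^*<\infty$, so that $\sum_j2^{(k-1)j}\rho^*(2^j)<\infty$.
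Choose $M$ with $4^{k-1}C_0\bar U_M(T)\le1/2$.
By \eqref{DBL}, the partial sums $S(t)=\sum_{j=0}^i2^{(k-1)j}\bar U_{2^j}(t)$ satisfy $S(t)\le C_k+\frac12S(t)+C_k\int_0^tS(s)ds$, uniformly in $i$.
Hence
\begin{equation}\label{SUM}
\sum_{j\ge0}2^{(k-1)j}\bar U_{2^j}(T)<\infty.
\end{equation}
In particular this holds for $k=2$.

Next we construct a weight for Proposition \ref{P3}.
Given $\ve>0$, by \eqref{SUM} and Lemma \ref{L1}, we can choose $i$, independently of $n$, so that
$$
V(t)=\sum_{j\ge i}2^j\,G*\left(\rho_{2^j}(t)+\int_t^TF_{2^j}(s)ds\right)\le\ve,\q t\le T.
$$
For each $n$ the sum is finite, and $V$ has the required regularity.
Note that $\sum_{j\ge i}2^jm1_{m>2^j}\ge\frac12m^21_{m>2^i}$.
The fluxes cancel in $\partial_tV$, by \eqref{RHO}, so \eqref{G} gives
$$
(\partial_t+\tfrac12a\Delta)V\le-\tfrac12H+C(1+a)\ve,\q H(t,x,y)=\int_{m'>2^i}(a+a')m'^2\mu^n_t(x,dy').
$$
Set $f=e^{-\lambda't}(w+vV/\ve)$.
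Since $(1+a)v\le Cw$, we have
$$
(\partial_t+\tfrac12a\Delta)f\le-\varphi,\q\varphi=e^{-\lambda't}\{(\lambda'-C)w+vH/(2\ve)\}.
$$
On the other hand, $f\le3e^{-\lambda't}w$.
Use \eqref{KW} and Proposition \ref{P2} for $m'\le2^i$, and use \eqref{A3} with $w'(v+v')\le6vm'^2$ for $m'>2^i$, to see that
$$
2\int f_t(x,y')K(y,y')\bar\mu^n_t(x,dy')\le e^{-\lambda't}\{C_iw+36\kappa vH\}.
$$
Choose $\ve$ with $72\kappa\ve\le1$, then $i$, and then $\lambda'=C+C_i$.
The last term in \eqref{CMP} is now absorbed by the finite term in $\varphi$.
So, if $\nu$ is a solution or is one of the processes $\bar\mu^{n'}$, with defect $\gamma'$, then
\begin{equation}\label{STAB}
\sup_{t\le T}(w,|\bar\mu^n_t-\nu_t|)\le C(w,|\bar\mu^n_0-\nu_0|)+C\int_0^T(w,\gamma^n_s+\gamma'_s)ds.
\end{equation}

Particles of mass greater than $n$ are inert under $K_n$, so $\int_0^T(w,\gamma^n_s)ds\le2\|\rho_n(T)\|_1$.
We claim that this tends to $0$.
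The integral of $\rho_n(T)$ over $\{|x|\le R\}$ is at most $C_R\bar U_n(T)$, which tends to $0$.
The integral over $\{|x|>R\}$ is at most the measure of the event $\{|X_T|>R\}$.
Since $A_t\le\Lambda^2a(Y_0)$, this is bounded by
$$
\int m\left\{1_{|x|>R/2}+1\wedge(Ca/R^2)\right\}\mu_0(dx,dy),
$$
which tends to $0$ as $R\to\infty$.
The claim follows.

By \eqref{STAB}, there is a process $(\mu_t)_{t\ge0}$ in $\cM$ such that $\sup_{t\le T}(w,|\bar\mu^n_t-\mu_t|)\to0$ for all $T$.
It inherits the bounds of Proposition \ref{P2}.
On $\{m\le R\}$, the total variation of $K^\pm(\bar\mu^n_t)-K^\pm(\mu_t)$ is at most
$$
C\int_{\R^d}\left\{\<w1_{m\le R},|\bar\mu^n_t-\mu_t|\>\<w,\mu_t\>+\<w1_{m\le R},\bar\mu^n_t\>\<w,|\bar\mu^n_t-\mu_t|\>\right\}dx.
$$
This is bounded, and tends to $0$ by dominated convergence.
So $(\mu_t)_{t\ge0}$ is a solution.
On letting $n\to\infty$, we obtain (i) from \eqref{STAB}, (ii) from $(m,\bar\mu^n_t)=(m,\mu^n_0)-\|\rho_n(t)\|_1$, and (iii) from \eqref{SUM}.

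For (iv), set, for $j\ge1$,
$$
\ell_j=\sup_{t\le T}\|\<m1_{2^j<m\le2^{j+1}},\mu^n_t\>\|_\infty,\q L_j=e+\sup_{t\le T}\|\<w1_{m\le2^{j+1}},\mu^n_t\>\|_\infty.
$$
On $\{2^j<m\le2^{j+1}\}$ we have $p_{as}\le Cp_{a_js}$, where $a_j=\Lambda\bar a(2^j)\ge2^{-bj}/C$.
A particle formed in this range has one parent of mass at most $2^j$ and one of mass in $(2^{j-1},2^{j+1}]$.
So \eqref{WCD}, \eqref{KW} and \eqref{PG} give, for every $k$,
$$
\ell_j\le C\rho^*(2^j)+C2^jL_{j-1}\int_0^T\min\left\{L_j,\frac{\bar U_{2^{j-1}}(T)}{a_js}\right\}ds\le C_k2^{-kj}L_{j-1}\log L_j,
$$
where we used \eqref{SUM} for all exponents.
Since $L_j\le L_{j-1}+2\ell_j$, we find that $\log L_j\le\log L_{j-1}+C2^{-j}\log L_j$.
With Proposition \ref{P2}, this bounds $L_j$ uniformly in $j$ and $n$.
Hence $\ell_j\le C_k2^{-kj}$ for every $k$, and (iv) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L1}]
Fix $x_*\in\R^d$ and set $\Gamma_t=e^{-\lambda t}G(X_t-x_*)$ and $T_M=\inf\{t:m(Y_t)>M\}$.
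By the compensation formula for the jumps of $Y$,
\begin{equation}\label{UG}
U_M(t)=\sup_{x_*}\E(\Gamma_{T_M};T_M\le t).
\end{equation}
From time $T_1$ onwards, $A_t\le a_*$ and $\Gamma$ is a non-negative supermartingale.
This follows from \eqref{G}, It\^o's formula for $p_\ve*G$ and Fatou's lemma.
Optional stopping gives the monotonicity in $M$, and also
$$
e^{-\lambda t}G*\rho_M(t)(x_*)=\E(\Gamma_t;T_M\le t)\le U_M(t).
$$
By \eqref{KW} and Proposition \ref{P2}, we have $F_M\le C_M(1+\rho_1)$.
So $U_1(t)\le C+C\int_0^tU_1(s)ds$.
As $U_1$ is bounded on $[0,T]$ for each $n$, the remaining claims follow by Gronwall's lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
We keep the notation of the last proof and translate so that $x_*=0$.
Suppose that $N$ is an adapted increasing process, which is $0$ before the initial time and before $T_1$, and that $\sigma$ is a stopping time.
Optional stopping at the times when $N$ passes each level gives
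\begin{equation}\label{MK}
\E(\Gamma_\sigma N_\sigma;\sigma\le t)\le\E\int_{s\le\sigma\wedge t}\Gamma_sdN_s.
\end{equation}

We begin with two estimates for a particle started at time $t_0\le T$ from $(x_0,y_0)$, where $x_0\ne0$ and $m_0=m(y_0)>1$.
They hold for the tagged particle, and also if its jumps with partners heavier than $m_0$ are suppressed.
Define
$$
\xi^R_s=\int_{m'\le R}\frac{m'}{m(Y_s)}K_n(Y_s,y')\mu^n_s(X_s,dy'),\q\zeta_s=\int_{m'>m_0}K_n(Y_s,y')\mu^n_s(X_s,dy').
$$
The first estimate is that, if $m_0>R/2$, then for all $M\ge1$ and $t\in[t_0,T]$,
\begin{equation}\label{E1}
\E\int_{t_0}^t\Gamma_s\xi^R_sds\le CU_M(t)\Gamma_{t_0}+C_M\E\int_{t_0}^t\Gamma_sds.
\end{equation}
The second is that, if $L\ge1$ and $\sigma$ is the first time that $m(Y)>Lm_0$, then
\begin{equation}\label{E2}
\E\int_{t_0}^{\sigma\wedge T}\Gamma_s\zeta_sds\le C_L\Gamma_{t_0}.
\end{equation}

To prove \eqref{E1}, note that partners with $m'\le M$ contribute at most $C_M$ to $\xi^R_s$, by \eqref{KW} and Proposition \ref{P2}.
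So we may assume that $M<R$.
The other partners contribute at most $6\kappa\int_{M<m'\le R}(A_s+a')m'\mu^n_s(X_s,dy')$, and for them $A_s\le2^b\Lambda^2a'$.
Take $\Psi$ from Proposition \ref{PSI} with $N=2^b\Lambda^2$, and set
$$
W(s,x)=\int\Psi(x',x)(\rho_M-\rho_R)(s,x')dx'.
$$
By \eqref{PS2} and Lemma \ref{L1}, we have $W(s,x)\le CU_M(s)G(x)$ and $\int\Psi(x',x)F_M(s,x')dx'\le C_MG(x)$.
So \eqref{RHO} and \eqref{PS1} give, for every value $A$ that $A_s$ can take,
$$
(\partial_s+\tfrac12A\Delta)W\le-G(x)\int_{M<m'\le R}(A+a')m'\mu^n_s(x,dy')+C_MG(x).
$$
Then \eqref{E1} follows from It\^o's formula for $W(s,X_s)$.
To justify this step, replace $\Psi$ by its convolution with $p_\ve\otimes p_\ve$.
This is smooth with bounded derivatives, it satisfies the mollified form of \eqref{PS1}, and it satisfies \eqref{PS2} by \eqref{PG}.
The law of $X_s$ has a density for $s>t_0$, because the jump rate is bounded, so we can let $\ve\to0$ by Fatou's lemma.

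For \eqref{E2}, note that before time $\sigma$ we have $\zeta_s\le4\kappa L\int_{m'>m_0}(A_s+a')m'\mu^n_s(X_s,dy')$, and these partners satisfy $a'\le L^b\Lambda^2A_s$.
Take $N=L^b\Lambda^2$ and set
$$
W(s,x)=\int\Psi(x,x')\left(\rho_{m_0}(s,x')+\int_s^TF_{m_0}(r,x')dr\right)dx'.
$$
Then $W\le C_LG$, and the fluxes cancel in $\partial_sW$.
Apply \eqref{PS1} with $A'=a'$ to the term in $\rho_{m_0}$, and with $A'=0$ to the term in $F_{m_0}$.
This gives
$$
(\partial_s+\tfrac12A\Delta)W\le-G(x)\int_{m'>m_0}(A+a')m'\mu^n_s(x,dy')+C_LG(x),
$$
and we conclude as before.

We now show that there are $c>0$ and $L>1$ such that the tagged particle, from any such starting point, satisfies
\begin{equation}\label{LOSS}
\E(\Gamma_{T_{Lm_0}};T_{Lm_0}\le T)\le(1-c)\Gamma_{t_0}.
\end{equation}
Consider first the process in which jumps with partners heavier than $m_0$ are suppressed.
For this process, the compensator of $N_s=\log(m(Y_s)/m_0)$ increases at rate at most $\xi^{m_0}_s$.
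By \eqref{MK}, and \eqref{E1} with $M=1$, we have
$$
\E(\Gamma_\sigma;\sigma\le T)\le C\Gamma_{t_0}/\log L,
$$
where $C$ does not depend on $L$.
Fix $L$ so that the right side is at most $\Gamma_{t_0}/4$.
Set $h=4C_L$, with $C_L$ as in \eqref{E2}, and let $\sigma'$ be the first time $s$ that $\int_{t_0}^{s\wedge\sigma}\zeta_rdr=h$.
By \eqref{MK} and \eqref{E2}, we have also $\E(\Gamma_{\sigma'};\sigma'\le T)\le\Gamma_{t_0}/4$.

The tagged particle can be constructed so that it follows this process until $\int_{t_0}^s\zeta_rdr$ reaches an independent exponential variable $\mathcal E$ of mean $1$, when it first meets a partner heavier than $m_0$.
Conditional on $\mathcal E$, the process $\Gamma$ is still a supermartingale.
On $\{\mathcal E\le h\}$, we bound the conditional expectation in \eqref{LOSS} by $\Gamma_{t_0}$.
On $\{\mathcal E>h\}$, the two processes agree up to time $\sigma\wedge\sigma'\le T_{Lm_0}$, so the conditional expectation is at most $\Gamma_{t_0}/2$.
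This proves \eqref{LOSS} with $c=e^{-h}/2$.

Return to the initial law $m\mu^n_0$.
Apply \eqref{LOSS} at time $T_M$ if $m(Y_{T_M})\le R$, and use the supermartingale property otherwise, to obtain
$$
\E(\Gamma_{T_{LR}};T_{LR}\le t)\le(1-c)U_M(t)+\E(\Gamma_{T_M};T_M\le t,\ m(Y_{T_M})>R).
$$
In the last term, the case $T_M=0$ contributes at most $C\rho^*(R)$.
Otherwise a particle of mass at most $M$ meets a partner of mass greater than $R/2$.
The flux of such events has density at most $C_M\rho_{R/2}$, by \eqref{KW} and Proposition \ref{P2}.
So \eqref{ESC} follows from Lemma \ref{L1}.

For \eqref{DBL}, apply \eqref{MK} with $N_s=(1-R/m(Y_s))^+$ and $\sigma=T_{2R}$, noting that $N_\sigma\ge1/2$.
We compensate the jumps of $N$ and symmetrize in $y,y'$ to find
$$
\tfrac12\E(\Gamma_{T_{2R}};T_{2R}\le t)\le C\rho^*(R)+\int_0^te^{-\lambda s}\!\int_{m'\le m}G(x)J(m,m')K_n(y,y')\mu^n_s(x,dy)\mu^n_s(x,dy')dxds,
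$$
where $J(m,m')=(m+m'-R)^+-(m-R)^+-(m'-R)^+$.
For $m'\le m$,
$$
J(m,m')\le(m'\wedge R)1_{m>R/2}\le\sum_{i\ge0}2^{1-i}m'1_{m'\le2^iR}1_{m>2^{i-1}R}.
$$
The $i$th term contributes at most $2^{1-i}\E\int_0^t1_{s\ge T_{2^{i-1}R}}\Gamma_s\xi^{2^iR}_sds$.
By \eqref{E1}, applied at time $T_{2^{i-1}R}$, and by Lemma \ref{L1}, this is at most
$$
2^{1-i}\left\{CU_M(t)U_{R/2}(t)+C_M\int_0^tU_{R/2}(s)ds\right\}.
$$
Summing over $i$ gives \eqref{DBL}.
\end{proof}

\section{Gelation caused by diffusion}\label{GEL}
In this section $E=\N$ and $m(i)=i$, and we write $f_i(t,x)$ for the density of particles of size $i$.
Set $\theta_d=\min(1,d/2)$.
Both diffusivities in the next theorem satisfy \eqref{A1} and \eqref{A2}.

\begin{theorem}\label{T2}
Let $d\ge1$.
Suppose that either
\begin{itemize}
\item[{\rm(a)}] $a(i)=i^{-b}$ with $b>0$, and $0\le\theta<\theta_d/(2+b)$, or
\item[{\rm(b)}] $0\le\theta<\theta_d$, and $a(i)=(1+\log i)^{-b}$ with $b$ sufficiently large, depending on $d$ and $\theta$.
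\end{itemize}
Then there is a symmetric kernel with $K(i,j)\le(i+j)(a(i)+a(j))^\theta$, and an initial measure $\mu_0$ satisfying \eqref{M0}, with compact support in space, such that
\begin{itemize}
\item[{\rm(i)}] there is a global solution to \eqref{CD} starting from $\mu_0$,
\item[{\rm(ii)}] every solution $(\mu_t)_{t\le1}$ starting from $\mu_0$ has $(m,\mu_1)<(m,\mu_0)$.
\end{itemize}
In case {\rm(b)}, and whenever $\theta=0$, all moments of $\mu_0^*$ can be taken finite.
\end{theorem}

With constant diffusivity, the same kernel and initial measure give a conservative solution, by Theorem \ref{T1}.
The example is a cascade of stages.
Each stage starts as a small population of seeds of odd size, placed in tiny balls.
The seeds grow by absorbing particles of even size from the previous stage, and so concentrate their mass.
A seed which absorbs a monomer becomes even, and then serves as food for the next stage.
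We show that the total time spent by the mass in all the stages is small.

\begin{proof}
Fix a small $\eta\in(0,1/4)$ and set $Q=8d(d+1)/\eta$.
Stages are indexed by $k\ge k_0$.
We take $k_0$ large, and then an odd integer $S_{k_0}$ large depending on $k_0$.
In this proof, $c$ and $C$ are positive constants which do not depend on $k$, $k_0$ or $S_{k_0}$.
In case (a) with $\theta>0$, set $L_k=L$, where $2+b<L<\theta_d/\theta$.
Otherwise set $L_k=k$.
Define recursively
$$
M_k=\lceil S_k^{L_k}\rceil,\q\alpha_k=a(S_k),\q\beta_k=a(2M_k),
$$
and let $S_{k+1}$ be the least odd integer such that $a(S_{k+1})\le\beta_k^Q$.
Stage $k$ consists of the sizes in $I_k=[S_k,2M_k]$.
We can arrange that, for all $k\ge k_0$,
\begin{equation}\label{PAR}
e^{(k+1)^2}+\log(2M_{k+1})\le\alpha_k^{-\eta},\q\alpha_k^{\theta_d-6\eta}\le\beta_k^\theta.
\end{equation}
Indeed, $\alpha_{k+1}\le\alpha_k^Q$ takes care of the term $e^{(k+1)^2}$.
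In case (a), $\log M_{k+1}\le CL_kL_{k+1}\log S_k$ and $\beta_k\ge c\alpha_k^{L_k}$, so it suffices that $6\eta<\theta_d-L_k\theta$.
In case (b), put $\ell_k=1+\log S_k$.
Then $\beta_k\ge k^{-b}\alpha_k$ and $\ell_{k+1}\le(k\ell_k)^Q+1$, so $\log(2M_{k+1})\le\ell_k^{2Q+2}$, and it suffices that $7\eta\le\theta_d-\theta$ and $b\eta\ge2Q+3$.
In both cases $a(i)\ge i^{-b}$, so
\begin{equation}\label{PAR2}
\alpha_kM_k\ge M_k^c,\q\beta_k^{-1}\le M_k^C,\q\sum_kS_k^2/(\alpha_kM_k)\le1.
\end{equation}
When $L_k=k$, the last sum also converges with $S_k^2$ replaced by any power of $S_k$.

Define the kernel by
$$
K(i,1)=k^2\q\text{for odd }i\in I_k,\qquad K(i,j)=i\beta_k^\theta\q\text{for odd }i\in[S_{k+1},M_{k+1}]\text{ and even }j\in I_k,
$$
extended symmetrically, and zero otherwise.
It satisfies the stated bound.
The product of a coagulation lies in the same stage as its heavier parent, so the number of particles in each stage is non-increasing.

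Define lengths $r_k$, $l_k$ and times $\tau_k$ by
$$
r_k=\alpha_k^{1/2-\eta},\q l_k^d=r_k^{(d-2)^++\eta},\q\tau_k=r_k^{\eta/(2d)}.
$$
Then $r_k\le l_k\le\sqrt{\tau_k}$ and $\tau_{k+1}\le\beta_k^{d+1}$.
Let $Z_{k_0}=\{0\}$, and let $Z_{k+1}$ be the set of points of $l_{k+1}\Z^d$ within distance $3r_k$ of $Z_k$.
Let $\Omega_k$ be the $2r_k$-neighbourhood of $Z_k$.
All these sets lie in the unit ball $B$.
Put $V_k=|Z_k|r_k^d$.
Then $|Z_{k+1}|l_{k+1}^d\le CV_k$, so by induction
\begin{equation}\label{VOL}
V_k\le r_k^{2\theta_d-\eta}\le\alpha_k^{\theta_d-3\eta}.
\end{equation}
The initial measure consists of monomers with density $1_B$, a unit mass of particles of size $2M_{k_0}$ spread uniformly over $B(0,r_{k_0})$, and, for each $k>k_0$, seeds with density
$$
f_{S_k}(0)=\bar n_k(l_k/r_k)^d\sum_{z\in Z_k}1_{B(z,r_k)},\q\bar n_k=\beta_{k-1}^{-d}/M_k.
$$
The number of seeds is $N_k\le C\bar n_kV_{k-1}$.
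Since $\beta_{k-1}^{-d}\le\alpha_k^{-\eta}$, we have $f_{S_k}(0)\le C\bar n_kr_k^{-2}\le1/(\alpha_kM_k)$.
So \eqref{PAR2} gives \eqref{M0} and the claim about moments, and the total mass is at most $C$.

For (i), we use the compactness argument of \cite{LM}.
For each $i$, the approximations $f^n_i$ are bounded on $[0,T]\times\R^d$ by Proposition \ref{P2}, they are tight in space, and they solve heat equations with sources bounded in $L^1$.
So a subsequence converges in $L^1([0,T]\times\R^d)$ for all $i$ and $T$.
The mass is bounded and $K(i,j)/j\to0$ for each $i$, so the coagulation terms converge too, and the limit is a solution.

For (ii), take any solution on $[0,1]$.
By induction on $i$, each $f_i$ is bounded, and vanishes unless $i=1$ or $i$ lies in a stage.
Also $f_1\le1$.
Write $u_k$ and $o_k$ for the mass densities of the even and odd sizes in $I_k$, and $\hat n_k$ for the number density of all sizes in $I_k$.
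The functions $1_{m\le R}\,ma^{d/2}p_{as}(x-x')$ are subadditive, so, as in Proposition \ref{P2},
\begin{equation}\label{SUP}
u_k+o_k\le C\beta_k^{-d/2}.
\end{equation}
The total mass which leaves any set $\{m\le R\}$ during $[0,1]$ is at most $C$.
We write $\iint$ for integration over $[0,1]\times\R^d$, and estimate $\iint(u_k+o_k)$ in three parts.

First consider the mass outside $\Omega_k$.
Choose a smooth $\varphi\ge0$ which vanishes within distance $r_k$ of $Z_k$, equals $1$ off $\Omega_k$, and has $|\Delta\varphi|\le C/r_k^2$.
Then $\int\varphi\hat n_k(t)\le CN_k\alpha_k/r_k^2$, where $N_{k_0}=1/(2M_{k_0})$.
Since $M_kN_k\le C\alpha_k^{-\eta}$, we obtain
\begin{equation}\label{OUT}
\iint1_{\Omega_k^c}(u_k+o_k)\le C\alpha_k^\eta.
\end{equation}

Next consider the odd sizes, which occur only for $k>k_0$.
By \eqref{G} and \eqref{PAR2}, we have $\|G*\hat n_k(t)\|_\infty\le C\|\hat n_k(0)\|_\infty\le CM_k^{-c}$.
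So \eqref{PG} and \eqref{SUP} give $\|p_s*\hat n_k(t)\|_\infty\le C\min(M_k^C,M_k^{-c}/s)$ for $s\le1$.
Hence
$$
f_1(t)\ge p_t*1_B-C\sum_{k>k_0}k^2M_k^{-c}\log M_k,
$$
which is at least a positive constant on $B$, for $t\le1$, when $S_{k_0}$ is large.
The mass converted from odd to even in stage $k$ is $k^2\iint f_1o_k$.
It either remains in stage $k$ or leaves $\{m\le2M_k\}$, so it is at most $C$.
Therefore
\begin{equation}\label{ODD}
\iint1_{\Omega_k}o_k\le C/k^2.
\end{equation}

Finally consider $u=u_k$.
We drop the subscript $k+1$ from $\alpha$, $r$, $l$, $\tau$, $M$, $N$ and $\bar n$.
Set $n=\sum f_i$ and $\tilde n=\sum a(i)f_i\le\alpha n$, where the sums run over odd $i\in[S_{k+1},M]$.
Then
\begin{equation}\label{NN}
\partial_tn=\tfrac12\Delta\tilde n-(k+1)^2f_1n-\chi,
\end{equation}
where $\chi\ge0$ accounts for seeds growing past $M$, so that $\iint\chi\le C/M$.
When a seed of size $i$ absorbs a particle of size $j\le i$, the quantity $\log(2M/i)$ falls by at least $j/(2i)$.
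Testing with this function on $I_{k+1}$, where it is non-negative, we obtain
\begin{equation}\label{UN}
\beta_k^\theta\iint un\le2N\log(2M).
\end{equation}
We will show that $u$ cannot avoid $n$ by enough to make \eqref{UN} hold unless $u$ is small.

Set $H=\int_0^\tau p_sds$, so that $\frac12\Delta H=p_\tau-\delta$.
Summing over the lattice, we have $p_s*n(0)\le C\bar n(1+l^d(s\vee r^2)^{-d/2})$.
Hence $H*n(0)\le C\bar n(\tau+r^\eta\log(1/r))\le C\bar n\tau$.
By \eqref{NN}, $\partial_t(H*n)\le p_\tau*\tilde n\le\alpha\tau^{-d/2}N\le C\bar n\tau$, so
$$
\|H*n(t)\|_\infty\le C\bar n\tau,\q t\le1.
$$
Set $\hat u=\sum if_i/a(i)\le u/\beta_k$, where the sum runs over even $i\in I_k$.
Then $\partial_t\hat u\ge\frac12\Delta u-\chi'$, where $\chi'\ge0$ accounts for absorption by seeds, so that $\iint\chi'\le C/\beta_k$.
By \eqref{SUP}, $\|H*\hat u\|_\infty\le C\tau\beta_k^{-1-d/2}$.
Differentiate $\int\hat u\,(H*n)dx$ and integrate over $[0,1]$.
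We use $\hat u\tilde n\le un$, and the fact that the two loss terms in \eqref{NN} have total integral at most $N\le C\bar n$, to obtain
\begin{equation}\label{UPN}
\iint u\,(p_\tau*n)\le2\iint un+C\bar n\tau\beta_k^{-1-d/2}\le2\iint un+C\bar n\beta_k^{d/2}.
\end{equation}
On the other hand, \eqref{NN} gives
$$
p_\tau*n(t)\ge e^{-(k+1)^2}p_\tau*n(0)-\varrho,\q\varrho=\int_0^1\left(\tfrac12|\Delta p_\tau|*\tilde n+p_\tau*\chi\right)dt,
$$
and $\|\varrho\|_1\le C(\alpha N/\tau+1/M)\le C\bar n\beta_k^d$.
Since $l\le\sqrt\tau\le r_k/d$, we have $p_\tau*n(0)\ge c\bar n$ on $\Omega_k$.
Combining these facts with \eqref{SUP}, \eqref{UN} and \eqref{UPN}, and then using \eqref{PAR} and \eqref{VOL}, we find
\begin{equation}\label{EVEN}
\iint1_{\Omega_k}u_k\le Ce^{(k+1)^2}\left\{V_k\beta_k^{-\theta}\log(2M_{k+1})+\beta_k^{d/2}\right\}\le C\alpha_k^\eta.
\end{equation}

By \eqref{OUT}, \eqref{ODD} and \eqref{EVEN}, for large $k_0$,
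$$
\sum_{k\ge k_0}\iint(u_k+o_k)\le C\sum_{k\ge k_0}(k^{-2}+\alpha_k^\eta)<1.
$$
The mass of the monomers is non-increasing.
So, if $(m,\mu_1)=(m,\mu_0)$, the stages would contain mass at least $1$ at every time $t\le1$.
This contradicts the last inequality.
\end{proof}

For $d\ge2$, Theorems \ref{T1} and \ref{T2} show that $\theta=1$ is the least exponent for which the bound $K\le\kappa(m+m')(a+a')^\theta$ ensures mass conservation for all non-increasing diffusivities satisfying \eqref{A1}.
We complete the picture with the case $d=1$, where a simpler argument reaches the exponent $1/2$.

\begin{proposition}\label{D1}
Let $d=1$.
Assume that $a$ is non-increasing and satisfies \eqref{A1}, that $K(i,j)\le\kappa(i+j)(a(i)+a(j))^{1/2}$, and that \eqref{M0} holds with all moments of $\mu_0^*$ finite.
Then there is a unique global solution starting from $\mu_0$, and it is conservative.
\end{proposition}
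\begin{proof}
Since \eqref{KW} holds, Section \ref{SOL} applies.
The function $f=m^ka^{1/2}p_{as}(x-x')$ is subadditive for $k=1$, so $\<ma^{1/2},\mu^n_t\>\le C$.
For general $k\ge1$ and $m'\le m$, we have
$$
\{f(z)-f(y)-f(y')\}K(y,y')\le C_kf(y)\,m'a'^{1/2}.
$$
So $h(t)=\sup_{s\ge0}\|\<m^ka^{1/2},P_s\mu^n_t\>\|_\infty$ satisfies $h(t)\le C_k+C_k\int_0^th(r)dr$.
Taking $k=2+b/2$, we see that $\<w^2,\mu^n_t\>\le C$ for $t\le T$.
Then Proposition \ref{P3}, with $V=0$, gives \eqref{STAB}.
Also $\|\rho_n(T)\|_\infty\le C/n$, so $\|\rho_n(T)\|_1\to0$ by tightness.
The rest follows as for Theorem \ref{T1}.
\end{proof}

Two questions are left open.
The sharpness of $\theta_d$ is shown using a slowly varying diffusivity; for $a(i)=i^{-b}$, we have not decided the range $\theta_d/(2+b)\le\theta<\theta_d$.
Also, the kernels of Theorem \ref{T2} vanish for most pairs of sizes, and we do not know whether the additive kernel $i+j$ itself can gel when $a(i)\to0$.

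\section{Einstein--Smoluchowski coagulation of fractal clusters}\label{BC}
Take $d=3$ and $E=(0,\infty)$, and suppose that a cluster of mass $y$ has effective radius $y^\chi$.
Compact clusters have $\chi=1/3$, clusters of fractal dimension $d_f$ have $\chi=1/d_f$, and straight chains have $\chi=1$.
In suitable units, the formulas of Einstein and Smoluchowski give
$$
a(y)=y^{-\chi},\q K(y,y')=(y^{-\chi}+y'^{-\chi})(y^\chi+y'^\chi).
$$
The case $\chi=1/3$ is treated in \cite[Section 7]{N}.
The standing hypothesis of that paper requires a sublinear function growing at least like $y^{5\chi/2}$, so it fails for $\chi>2/5$, even for local existence.
For integer masses, the growth condition of \cite{HR} holds when $\chi<1$.

Conditions \eqref{A1}, \eqref{A2} and \eqref{A3} hold for every $\chi\in(0,1]$, with $b=\chi$ and $q=0$.
So Theorem \ref{T1} applies to the whole physical range, including chains, and without a lower cut-off on the mass.
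It gives a unique global solution, which conserves mass, whenever $\mu_0\le dx\otimes\mu_0^*$ and
$$
\int_{\R^3\times(0,\infty)}(y^{-\chi}+y)\mu_0(dx,dy)<\infty,\q\int_0^\infty(y^{-7\chi/2}+y^2)\mu_0^*(dy)<\infty.
$$

\end{document}
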